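# Genie Sweeps and the Memory–Rate Tradeoff of Coded Caching with Table Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is open whether coded placement can beat the Maddah-Ali–Niesen (MAN) caching scheme when the library is large. For general schemes, the known bounds differ by a factor of 2. We determine the exact large-library tradeoff, for every number of users $K$ and every memory size, under one condition on the decoders. Placement and delivery may be arbitrary nonlinear functions of all $N$ files. Each user may expand its cache, free of charge, into a table of $N^{1+o(1)}$ cells. Each cell is an arbitrary function of the whole cache and has the size of a bounded number of files. To decode, the user reads the broadcast and a bounded number of cells, chosen according to the demand vector. We prove that the MAN rate is optimal in this class as $N\to\infty$, for both worst-case and uniform demands. If each user reads one cell per request, the cells may be as large as $o(\sqrt N)$ files. The converse builds $K$ genies on $K$ separate copies of the library and extends all of them at the cost of a single broadcast. The problem with unrestricted decoders is not settled here.

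## I. Introduction

In coded caching, a server with $N$ files broadcasts to $K$ users, each of which has stored $M$ files' worth of data before the demands are known. Maddah-Ali and Niesen [1] showed that the rate $(K-t)/(t+1)$ is achievable at $M=tN/K$. Their scheme stores uncoded pieces of the files, and it is optimal among such schemes when $N\ge K$ [2], [3].

For small libraries, coding across files lowers the rate [4], [5]. For large libraries, no gain is known that survives as $N\to\infty$, but the converses are not tight. The multiplicative gap was reduced from 12 in [1] to 4 in [6]. Yu, Maddah-Ali and Avestimehr [7] reduced it to 2 for large $N$. Their second converse shows that the MAN rate is optimal in the large-library limit when $K\le5$ or $M/N\ge1/2$. A recent converse for row-wise coded placements [8] treats the range $M\le N/K$.

These results leave the following questions.

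1. Can coding across files, possibly nonlinear, beat the MAN rate for a large library?
2. What must a scheme that does so look like?
3. Must a nearly optimal cache be organized file by file?

Our contributions are as follows.

1. We answer the first question in the negative for *table decoders* (Definition 1), for all $K$ and $M$. Placement and delivery are unrestricted, and the bounds are uniform in the file size. We do not remove the condition on the decoders.
2. We prove a lower bound that holds for every scheme (Proposition 1). A scheme can beat the MAN rate only to the extent that the cache data used in decoding cannot be divided into independent groups, one per request.
3. We answer the third question in the negative. We construct schemes with table decoders that approach the MAN rate, although each cache is almost independent of every half of the library.

The basic step, Lemma 1, adapts two tools from regenerating codes: Duursma's ordered repair bound [9] and Tian's conditional sampling of auxiliary variables [10], a form of the copy construction of [11]. In that setting, the entropy of each helper message is charged separately. In caching, only the joint entropy of the cells is charged, and it can be far smaller than their total size. Our new step, Lemma 2, deals with this overlap by sweeping through all files on separate copies of the library. We also use the pinning argument of [12], [13] and a sampling argument in the style of Katz and Trevisan [14].

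Section II gives the model and Section III states the results. Sections IV and V prove the converse and the achievability, and Section VI concludes.

*Notations:* We write $[K]=\{1,\dots,K\}$ and $A_{>i}=(A_{i+1},\dots,A_K)$, and similarly $A_{<i}$ and $A_{\ge i}$. All random variables take finitely many values, and entropies are in bits. The average over a uniform demand vector $\mathbf d\in[N]^K$ is denoted by $\mathbb E_{\mathbf d}$.

## II. System Model and Definition

### A. System Model

The library $L=(W_1,\dots,W_N)$ consists of independent uniform files of $F$ bits. User $j$ stores a function $Z_j$ of $L$ with at most $MF$ bits, where $0\le M\le N$. For the demand vector $\mathbf d$, the server broadcasts a function $X_{\mathbf d}$ of $L$ with at most $RF$ bits. User $j$ must recover $W_{d_j}$ from $(\mathbf d,X_{\mathbf d},Z_j)$ with error probability at most $\varepsilon$. We put
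$$\eta=\varepsilon+1/F .$$
The converse uses the rate constraint only through $\mathbb E_{\mathbf d}H(X_{\mathbf d})\le RF$, so it also bounds the average rate under uniform demands.

**Definition 1.** A scheme has *$(D,q,B)$ table decoders* if every user $j$ decodes as follows.

- There are $D$ *cells*, each an arbitrary function of $Z_j$ with at most $BF$ bits.
- For each $\mathbf d$, the user reads at most $q$ cells, whose addresses are an arbitrary function of $(j,\mathbf d)$.
- The estimate is an arbitrary function of $\mathbf d$, $X_{\mathbf d}$ and the cells read.

The table does not count against the memory, and it may be much larger than the cache.

**Definition 2.** A scheme has *per-request decoders with cell size $B$* if it has $(KN,K,B)$ table decoders in which the cells are indexed by $(i,n)\in[K]\times[N]$ and the cells read are $(1,d_1),\dots,(K,d_K)$.

Cell $(i,n)$ need not be a function of $W_n$. It may depend on every file.

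### B. Related Notions

*1) Total correlation:* We write
$$\mathrm{TC}(A_1,\dots,A_K)=\sum_iH(A_i)-H(A_1,\dots,A_K)=\sum_{i\ge2}I(A_i;A_{<i}),$$
and $\mathrm{TC}(\,\cdot\mid V)$ when every term is conditioned on $V$.

*2) Genies:* A *genie* is a random variable $Y$ jointly distributed with $L$. When several genies appear, only the law of each pair $(L,Y)$ matters, so each may be regarded as living on its own copy of the library. For $0\le i\le K$ and $t\ge0$, let
$$\Phi_i(t)=\sup_Y\Big\{\sum_{j>i}I(Z_j;Y)-t\,I(L;Y)\Big\}.\tag{1}$$
This is a support function of the Gray–Wyner type [15].

*3) Splittings:*

**Definition 3.** A *splitting* for the demand $\mathbf d$ consists of functions $A_i$ and $S_{j,i}$ of $L$, for $i,j\in[K]$, such that

- $W_{d_i}$ and $S_{1,i},\dots,S_{K,i}$ are functions of $A_i$;
- $S_{j,i}$ is a function of $Z_j$;
- the estimate of user $j$ is a function of $(X_{\mathbf d},S_{j,1},\dots,S_{j,K})$.

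We write $A^{\mathbf d}=(A_1,\dots,A_K)$. Every scheme has splittings, for instance $A_i=L$ and $S_{j,i}=Z_j$.

## III. Optimal Memory–Rate Tradeoff

### A. The MAN Rate

Let $R_{\mathrm{MAN}}(\mu)$, $0\le\mu\le1$, be the piecewise linear function through the points $\big(\frac tK,\frac{K-t}{t+1}\big)$, $t=0,\dots,K$. It is convex, and hence
$$R_{\mathrm{MAN}}(\mu)=\max_{1\le r\le K}\Big\{\frac{2K-r+1}{r+1}-\frac{K(K+1)}{r(r+1)}\,\mu\Big\}.\tag{2}$$
The $r$th line passes through the points with $t=r-1$ and $t=r$.

### B. Main Results

**Theorem 1 (Rate Lower Bound).**

(a) For all $K,q,B$ and $\delta>0$, there are $c>0$ and $N_0$ with the following property. If $N\ge N_0$ and $D\le N^{1+c}$, then every scheme with $(D,q,B)$ table decoders, for any $M$ and $F$, satisfies
$$R\ge R_{\mathrm{MAN}}(M/N)-\delta-K\eta .$$

(b) For all $N$, every scheme with per-request decoders of cell size $B$ satisfies
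$$R\ge R_{\mathrm{MAN}}(M/N)-\frac{2K^{3/2}(KB+1)}{\sqrt N}-K\eta .$$

**Theorem 2 (Achievable Rate).**

(a) The scheme of [1] achieves $R_{\mathrm{MAN}}(M/N)$ with per-request decoders of cell size at most 1.

(b) Let $1\le t<K$ and $g\ge2$ be integers, and let $N$ be even. There is a zero-error scheme with per-request decoders of cell size $t/K$ such that
$$\frac MN=\frac t{2K},\qquad R=\frac{2(K-t)}{t+1}+t,$$
and, for every user $j$ and every set $\mathcal N$ of at most $N/2$ files,
$$I\big(Z_j;(W_n)_{n\in\mathcal N}\big)=\frac2g\cdot\frac{|\mathcal N|}N\,MF .\tag{3}$$

The optimal rate of a class is the infimum of the rates achieved in that class with $F\to\infty$ and $\varepsilon\to0$. The two theorems determine its limit.

**Corollary 1 (Optimal Tradeoff).** Fix $K$ and $\mu\in[0,1]$, and let $M=\mu N$. As $N\to\infty$, the optimal worst-case and average rates both tend to $R_{\mathrm{MAN}}(\mu)$ in each of these classes:

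1. schemes with $(D,q,B)$ table decoders, where $q\ge K$ and $B\ge1$ are fixed and $KN\le D\le N^{1+o(1)}$;
2. schemes with per-request decoders of cell size $B$, where $1\le B=o(\sqrt N)$.

Table I compares this with the earlier converses.

**Table I. Converses for large libraries**

| Placement | Delivery | Decoders | Range | Gap to $R_{\mathrm{MAN}}$ | Source |
|---|---|---|---|---|---|
| uncoded | any | any | all $K,M$ | none | [2], [3] |
| any | any | any | $K\le5$ or $M/N\ge1/2$ | none | [7] |
| any | any | any | all $K,M$ | factor 2 | [7] |
| any | any | table | all $K,M$ | none | Corollary 1 |

**Remark 1.** Every scheme has $(1,1,M)$ table decoders, since the whole cache can serve as one cell. The hypothesis of Theorem 1 is therefore a limit on sizes only. A family of schemes that beats the MAN rate by a fixed amount must use an unbounded number of reads, cells of unbounded size, or tables polynomially larger than the library.

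## IV. Proof of Rate Lower Bound

We first show the construction on an example. We then prove a bound for arbitrary schemes and apply it to the two kinds of decoders.

### A. Example

Take the MAN scheme with $K=3$ and $M=N/3$. Each file has three equal parts, and user $j$ stores part $j$ of every file. Let the requested files be distinct, and call them $A_1,A_2,A_3$. The broadcast is
$$X=\big(A_1[2]+A_2[1],\ A_1[3]+A_3[1],\ A_2[3]+A_3[2]\big).$$

Let genie $i$ learn what $(X,A_{>i})$ reveals about $A_i$. Genie 1 learns parts 2 and 3, genie 2 learns part 3, and genie 3 learns nothing. Together they learn $F$ bits, the size of one broadcast. For each user $j$, the amount that the genies $i<j$ learn about $Z_j$ equals the amount of $A_j$ known neither to genie $j$ nor to $Z_j$. These amounts are $0$, $F/3$ and $2F/3$.

Now repeat with other demands until each genie has treated every file. Genie 1 then knows $Z_2$ and $Z_3$, and genie 2 knows $Z_3$. A genie cannot learn more than $MF$ bits about a cache, and this is where the memory constraint enters.

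### B. A Bound for Arbitrary Schemes

**Proposition 1.** Consider any scheme, any splitting for each demand, and any function $V$ of $L$. Then
$$R\ \ge\ R_{\mathrm{MAN}}(M/N)-\frac{\mathbb E_{\mathbf d}\,\mathrm{TC}(A^{\mathbf d}\mid V)}F-\frac{K\,H(V)}{NF}-K\eta .\tag{4}$$

In Lemmas 1 and 2, the functions defining the scheme and the splittings are fixed, but $L=(W_1,\dots,W_N)$ may have *any* distribution. Put
$$e_{\mathbf d,j}=H(W_{d_j}\mid X_{\mathbf d},S_{j,1},\dots,S_{j,K}).$$

#### 1) Genie Construction

**Lemma 1.** Let $Y_1,\dots,Y_K$ be genies and let $\mathbf d$ be a demand. There are genies $Y_i^+=(Y_i,T_i')$ such that
$$\sum_{i=1}^K\big[I(L;Y_i^+)-I(L;Y_i)\big]\le H(X_{\mathbf d})+\mathrm{TC}(A^{\mathbf d}),\tag{5}$$
and, for every $j$,
$$\sum_{i<j}\big[I(Z_j;Y_i^+)-I(Z_j;Y_i)\big]\ge H(W_{d_j}\mid Z_j,Y_j^+)-e_{\mathbf d,j}.\tag{6}$$

*Proof.* On an auxiliary probability space, let $(A,X)$ have the law of $(A^{\mathbf d},X_{\mathbf d})$. Given $(A,X)$, draw $U_1,\dots,U_K$ independently, with $U_i$ distributed according to $P_{Y_i|A_i}$. Let $U=(U_1,\dots,U_K)$ and
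$$T_i=\big(X,\ A_{>i},\ (U_l)_{l\ne i}\big).$$
Then $U_i$ and $T_i$ are conditionally independent given $A_i$, and $(U_i,T_i)$ is a rearrangement of $(X,A_{>i},U)$.

On the space of $(L,Y_i)$, draw $T_i'$ according to $P_{T_i|A_i}$, conditionally independently of $(L,Y_i)$ given $A_i$. Then $(A_i,Y_i,T_i')$ has the law of $(A_i,U_i,T_i)$. Since $S_{j,i}$ is a function of $Z_j$ and also of $A_i$, we obtain
$$I(L;T_i'\mid Y_i)=H(A_i\mid U_i)-H(A_i\mid X,A_{>i},U),\tag{7}$$
$$I(Z_j;T_i'\mid Y_i)\ge H(S_{j,i}\mid U_i)-H(S_{j,i}\mid X,A_{>i},U),\tag{8}$$
$$H(W_{d_j}\mid Z_j,Y_j^+)\le H(W_{d_j}\mid S_{j,j},X,A_{>j},U).\tag{9}$$

By the chain rule, the sum of (7) over $i$ is
$$\sum_iH(A_i\mid U_i)-H(A\mid X,U)=\mathrm{TC}(A)+\Big[I(A;U)-\sum_iI(A_i;U_i)\Big]+I(A;X\mid U).$$
The bracket is nonpositive because the channel from $A$ to $U$ is a product channel. The last term is at most $H(X)$. This proves (5).

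For (6), put $O=(S_{j,j},X,A_{>j},U)$ and $S=(S_{j,i})_{i<j}$. The pair $(O,S)$ determines $X$ and all the $S_{j,i}$. Also, $(O,W_{d_j})$ is a function of $(X,A_{\ge j},U)$. Therefore
$$
\begin{aligned}
H(W_{d_j}\mid O)-e_{\mathbf d,j}&\le I(W_{d_j};S\mid O)\\
&\le H(S\mid O)-H(S\mid X,A_{\ge j},U)\\
&\le\sum_{i<j}H(S_{j,i}\mid U_i)-\sum_{i<j}H(S_{j,i}\mid X,A_{>i},U).
\end{aligned}
$$
In the last line, the first sum comes from subadditivity. For the second, expand the entropy by the chain rule in decreasing order of $i$, and use that $A_{>i}$ determines $S_{j,l}$ for $l>i$. Combining with (8) and (9) gives (6). ∎

#### 2) Sweep Inequality

Define
$$G(t)=\sum_{i=1}^K\Phi_i(t),\qquad m=\sum_{j=1}^KH(Z_j),$$
$$\rho=\mathbb E_{\mathbf d}\big[H(X_{\mathbf d})+\mathrm{TC}(A^{\mathbf d})\big],\qquad e=\mathbb E_{\mathbf d}\sum_je_{\mathbf d,j}.$$

**Lemma 2.** For every $t\ge1$,
$$G(t-1)-G(t)\ \ge\ \Phi_0(t)+K\,H(L)-m-tN\rho-Ne.\tag{10}$$

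*Proof.* Fix genies $Y_1,\dots,Y_K$ and a vector $\mathbf d^0\in[N]^K$. Let $\mathbf d^\nu=\mathbf d^0+\nu(1,\dots,1)$, with coordinates taken modulo $N$. Apply Lemma 1 successively with $\mathbf d^1,\dots,\mathbf d^N$, each time to the genies produced by the previous step. Call the final genies $Y_i^*$, and put
$$u_i=I(L;Y_i^*)-I(L;Y_i),\qquad v_{ij}=I(Z_j;Y_i^*)-I(Z_j;Y_i).$$
Summing (5) over the steps gives
$$\sum_iu_i\le\sum_\nu\big[H(X_{\mathbf d^\nu})+\mathrm{TC}(A^{\mathbf d^\nu})\big].\tag{11}$$

During the sweep, user $j$ requests each file once, and $Y_j^*$ contains all earlier versions of genie $j$. Summing (6) therefore gives
$$
\begin{aligned}
\sum_{i<j}v_{ij}+\sum_\nu e_{\mathbf d^\nu,j}&\ge\sum_{n=1}^NH(W_n\mid Z_j,Y_j^*)\\
&\ge H(L\mid Z_j,Y_j^*)\\
&=H(L)-I(L;Y_j^*)-H(Z_j\mid Y_j^*)\\
&\ge H(L)-I(L;Y_j)-u_j-H(Z_j)+I(Z_j;Y_j).
\end{aligned}\tag{12}
$$

Using $Y_i^*$ in (1),
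$$\Phi_i(t-1)\ge\sum_{j>i}\big[I(Z_j;Y_i)+v_{ij}\big]-(t-1)\big[I(L;Y_i)+u_i\big].$$
Sum this over $i\in[K]$ and insert (12) for every $j$. The result is
$$G(t-1)\ge\sum_{i=1}^K\Big[\sum_{j\ge i}I(Z_j;Y_i)-tI(L;Y_i)\Big]+KH(L)-m-t\sum_iu_i-\sum_{\nu,j}e_{\mathbf d^\nu,j}.$$

Apply (11) and average over a uniform $\mathbf d^0$. Each $\mathbf d^\nu$ is then uniform, so the last two terms are replaced by $-tN\rho-Ne$. Finally, take the supremum over each $Y_i$ separately. The $i$th bracket becomes $\Phi_{i-1}(t)$. Since $\Phi_K(t)=0$, these terms add up to $\Phi_0(t)+G(t)$. ∎

#### 3) Proof of Proposition 1

Fix $r\in[K]$. The genie $Y=L$ gives $\Phi_0(t)\ge m-tH(L)$, which we use for $t<r$. A constant genie gives $\Phi_0(r)\ge0$ and $G(r)\ge0$. Moreover, $G(0)\le\sum_j(j-1)H(Z_j)$. Summing (10) over $t=1,\dots,r$ yields
$$\sum_{j=1}^Kj\,H(Z_j)+\binom{r+1}2N\rho+rNe\ \ge\ \Big[rK-\binom r2\Big]H(L).\tag{13}$$

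This holds for every distribution of $L$. Apply it to the law of the uniform library given $V=v$, and average over $v$. We have
$$H(Z_j\mid V)\le MF,\qquad \mathbb E_{\mathbf d}H(X_{\mathbf d}\mid V)\le RF,\qquad H(L\mid V)=NF-H(V).$$
By Fano's inequality, the average of $e$ is at most $K\eta F$. Dividing by $\binom{r+1}2NF$ gives
$$R+\frac{\mathbb E_{\mathbf d}\mathrm{TC}(A^{\mathbf d}\mid V)}F+\frac{2K\eta}{r+1}\ \ge\ \frac{2K-r+1}{r+1}\Big(1-\frac{H(V)}{NF}\Big)-\frac{K(K+1)}{r(r+1)}\frac MN .$$
Both $\frac{2K}{r+1}$ and $\frac{2K-r+1}{r+1}$ are at most $K$. Maximizing over $r$ and using (2) proves (4). ∎

### C. Applications

It remains to choose the splittings and $V$ so that the loss
$$\Delta=\frac{\mathbb E_{\mathbf d}\mathrm{TC}(A^{\mathbf d}\mid V)}F+\frac{KH(V)}{NF}$$
is small. We select the function $V$ at random, independently of $L$. Entropies are computed for each fixed selection and then averaged.

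#### 1) Per-Request Decoders: Proof of Theorem 1(b)

Let $A_{i,n}$ consist of $W_n$ and the cells $(i,n)$ of all $K$ users. Its entropy is at most $\beta F$, where $\beta=KB+1$. We obtain a splitting by taking $A_i=A_{i,d_i}$ and letting $S_{j,i}$ be cell $(i,d_i)$ of user $j$.

Let $\mathbf d^1,\mathbf d^2,\dots$ be independent uniform demands, independent of $\mathbf d$. Put
$$V_\ell=(A^{\mathbf d^1},\dots,A^{\mathbf d^\ell}),\qquad\psi_\ell=\sum_i\mathbb E\,H(A_{i,d_i}\mid V_\ell).$$
The indices $d_1,\dots,d_{i-1}$ are independent of $d_i$. We may therefore replace them by the corresponding entries of $\mathbf d^{\ell+1}$, which gives
$$\mathbb E\,I(A_i;A_{<i}\mid V_\ell)\le\mathbb E\,I(A_{i,d_i};A^{\mathbf d^{\ell+1}}\mid V_\ell).$$
Hence $\mathbb E\,\mathrm{TC}(A^{\mathbf d}\mid V_\ell)\le\psi_\ell-\psi_{\ell+1}$.

Let $T=\lceil\sqrt{N/K}\rceil$. Since $\psi_0\le K\beta F$, this difference is at most $K\beta F/T$ for some $\ell<T$. Also, $H(V_\ell)\le(T-1)K\beta F$. Thus some selection has
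$$\Delta\le\frac{K\beta}T+\frac{K^2\beta(T-1)}N\le\frac{2K^{3/2}\beta}{\sqrt N},$$
and Proposition 1 gives the claim. ∎

#### 2) Table Decoders: Proof of Theorem 1(a)

The addresses now depend on the whole demand vector. We assign a cell to a request if that request makes the cell likely to be read. The following lemma handles the unlikely cells.

**Lemma 3.** Let $f\ge0$ be a nonincreasing function on the subsets of a finite set. Let $Q$ be a random subset with $|Q|\le p$ and $\Pr(x\in Q)\le\theta'$ for all $x$. Let $P$ contain each element independently with probability $\gamma$. Then, for every integer $s\ge1$,
$$\mathbb Ef(P)\le\mathbb Ef(Q)+f(\varnothing)\big(s^2p\theta'+\exp(-s\gamma^p)\big).$$

*Proof.* Take independent copies $Q_1,\dots,Q_s$ of $Q$, independent of $P$. They are pairwise disjoint except with probability at most $s^2p\theta'$.

Call an index $a$ successful if $Q_a\subseteq P$ and an independent coin of bias $\gamma^{p-|Q_a|}$ shows heads. Given pairwise disjoint $Q_1,\dots,Q_s$, the indices succeed independently, each with probability $\gamma^p$. If $a$ is the first successful index, then $f(P)\le f(Q_a)$. In all other cases we use $f(P)\le f(\varnothing)$. Hence
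$$\mathbb Ef(P)\le\sum_{a=1}^s(1-\gamma^p)^{a-1}\gamma^p\,\mathbb Ef(Q_a)+f(\varnothing)\big(s^2p\theta'+(1-\gamma^p)^s\big),$$
which implies the claim. ∎

We may assume $\delta\le1$. It suffices to obtain $\Delta\le6\delta$ and then rescale $\delta$. Set
$$p=K(q+1),\qquad\beta=\max\{B,1\},\qquad k_0=\lceil Kp\beta/\delta\rceil,\qquad c=\frac1{8(6p+7)^{k_0}}.$$

*Step 1: Items and their frequencies.* The *items* are the $N$ files and the $KD$ cells. There are at most $bN$ of them, where $b=(K+1)N^c$, and each has entropy at most $\beta F$. For a set $J$ of items, let $\Omega_J$ denote their contents.

Let $J(\mathbf d)$ consist of the requested files and all cells read under $\mathbf d$, so that $|J(\mathbf d)|\le p$. Define
$$w(x)=\Pr\big(x\in J(\mathbf d)\big),\qquad w_{i,n}(x)=\Pr\big(x\in J(\mathbf d)\mid d_i=n\big).$$
Each of these functions sums to at most $p$ over the items. In particular, $P_0=\{x:w(x)\ge N^{-1/2}\}$ has at most $p\sqrt N$ elements.

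*Step 2: Choice of a threshold.* Let $\lambda=\lceil Kp\beta b/\delta\rceil$ and $\theta_k=\lambda^{-(6p+7)^k}$. The intervals $[\theta_{k+1},\theta_k)$ are disjoint. So there is $0\le k<k_0$ such that, with $\theta=\theta_k$ and $\theta'=\theta^{6p+7}$, the sets
$$\mathcal G_i=\{x\in J(\mathbf d):\theta'\le w_{i,d_i}(x)<\theta\}$$
satisfy
$$\beta\sum_i\mathbb E_{\mathbf d}|\mathcal G_i|\le\frac{Kp\beta}{k_0}\le\delta.\tag{14}$$
Note that $1/\theta$ is an integer and that $Kp\beta b\,\theta\le\delta$.

*Step 3: The splitting.* Let $\mathcal B_i=\{x:w_{i,d_i}(x)\ge\theta\}$. This set depends on $\mathbf d$ only through $d_i$. It contains file $d_i$ and has at most $p/\theta$ elements.

Let $J_i=J(\mathbf d)\cap\mathcal B_i$, and add to $J_1$ the items of $J(\mathbf d)$ that lie in no $\mathcal B_i$. Take $A_i=\Omega_{J_i}$, and let $S_{j,i}$ consist of the cells of user $j$ in $J_i$. The sets $J_i$ cover $J(\mathbf d)$, so this is a splitting.

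Put
$$Q_i=\{x\in J(\mathbf d):w_{i,d_i}(x)<\theta'\},\qquad \mathcal O_i=\bigcup_{l<i}(\mathcal B_i\cap\mathcal B_l)\setminus P_0 .$$
Every item of $J_1\cup\dots\cup J_{i-1}$ lies in $Q_i\cup\mathcal G_i\cup\mathcal O_i\cup P_0$. Hence, whenever $V$ includes $\Omega_{P_0}$,
$$I(A_i;A_{<i}\mid V)\le I(\Omega_{\mathcal B_i};\Omega_{Q_i}\mid V)+\beta F\big(|\mathcal G_i|+|\mathcal O_i|\big).\tag{15}$$

Markov's inequality gives $\Pr(x\in\mathcal B_i)\le w(x)/\theta$. The sets $\mathcal B_i$ and $\mathcal B_l$ are independent for $l\ne i$. Therefore
$$\sum_i\mathbb E_{\mathbf d}|\mathcal O_i|\le K^2\sum_{x\notin P_0}\frac{w(x)^2}{\theta^2}\le\frac{K^2p}{\theta^2\sqrt N}.\tag{16}$$

*Step 4: Choice of $V$.* Let $P_1,P_2,\dots$ be independent random sets, each containing every item independently with probability $\gamma=\theta^3$. Put
$$V_\ell=\Omega_{P_0\cup\dots\cup P_\ell},\qquad\psi_\ell=\sum_i\mathbb E\,H(\Omega_{\mathcal B_i}\mid V_\ell).$$
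Since $\psi_0\le Kp\beta F/\theta$, there is $0\le\ell<\theta^{-2}$ with
$$\psi_\ell-\psi_{\ell+1}\le Kp\beta\theta F\le\delta F.$$
We take $V=V_\ell$.

Fix $i$, $d_i$ and $P_1,\dots,P_\ell$. Apply Lemma 3 with
$$f(J)=H(\Omega_{\mathcal B_i}\mid V_\ell,\Omega_J),\qquad Q=Q_i,\qquad P=P_{\ell+1},\qquad s=\theta^{-3p-2}.$$
Here $Q_i$ is random through the other coordinates of $\mathbf d$, and by definition it contains each item with probability less than $\theta'$. The error factor in the lemma is $p\theta^3+\exp(-\theta^{-2})\le2\theta^2$, and $f(\varnothing)\le p\beta F/\theta$. Averaging and summing over $i$ gives
$$\sum_i\mathbb E\,I(\Omega_{\mathcal B_i};\Omega_{Q_i}\mid V)\le\psi_\ell-\psi_{\ell+1}+2Kp\beta\theta F\le3\delta F.\tag{17}$$

The expected number of items in $V$ is at most $p\sqrt N+\theta bN$. Thus
$$\frac{K\,\mathbb EH(V)}{NF}\le\frac{Kp\beta}{\sqrt N}+\delta.\tag{18}$$

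*Step 5: Conclusion.* By (14)–(18), some selection of $V$ has
$$\Delta\le5\delta+\frac{K^2p\beta\,\theta^{-2}+Kp\beta}{\sqrt N}.$$
The choice of $c$ gives $\theta^{-2}\le\lambda^{2(6p+7)^{k_0}}=O(N^{1/4})$, with a constant depending only on $K,q,B,\delta$. So $\Delta\le6\delta$ for all large $N$, and Proposition 1 applies.

This completes the proof of Theorem 1. ∎

## V. Proof of Achievable Rate

### A. Uncoded Placement

We recall the scheme of [1]. For $M=tN/K$, divide each file into equal parts $W_n[\mathcal T]$, indexed by the $t$-subsets $\mathcal T\subseteq[K]$. User $j$ stores the parts with $j\in\mathcal T$. For each $(t+1)$-subset $\mathcal T'$, the server sends
$$\sum_{i\in\mathcal T'}W_{d_i}[\mathcal T'\setminus\{i\}].$$
Each user in $\mathcal T'$ cancels all terms but its own, and the rate is $(K-t)/(t+1)$. Memory sharing gives the intermediate points.

Only stored parts of requested files are used in decoding. We may therefore take cell $(i,n)$ to be the stored portion of $W_n$, which proves Theorem 2(a).

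### B. Pooled Placement

#### 1) Preparation

Let $\mathbb F$ be a large finite field of characteristic 2. Let $\mathcal U\subset\mathbb F^2$ consist of $g$ pairwise linearly independent vectors, and put $h=gN/2$. Choose vectors $\mathbf a_{n,u}\in\mathbb F^h$, for $n\in[N]$ and $u\in\mathcal U$, such that

1. the $gN$ tensors $u\otimes\mathbf a_{n,u}$ form a basis of $\mathbb F^2\otimes\mathbb F^h$;
2. any $h$ of the vectors $\mathbf a_{n,u}$ are linearly independent.

Each condition asks that a polynomial in the entries be nonzero. The first polynomial is not identically zero: group the indices $(n,u)$ into $h$ pairs whose two members have different $u$, and assign the $l$th standard basis vector to both members of the $l$th pair. The second is a product of generic minors. Both conditions can therefore be met when $\mathbb F$ is large.

#### 2) Placement

A *labeled set* is a pair $\tau=(\mathcal T,v)$ with $\mathcal T\subseteq[K]$ and $v:\mathcal T\to\mathcal U$. Each file consists of one field symbol $W_n[\tau,u]$ for each labeled set $\tau$ of size $t$ and each $u\in\mathcal U$. This makes $\binom Ktg^{t+1}$ symbols.

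By condition 1, for each $\tau$ there is a unique $2\times h$ matrix $\Theta_\tau$ such that
$$u^{\mathsf T}\Theta_\tau\mathbf a_{n,u}=W_n[\tau,u]\quad\text{for all }n,u.$$
User $j$ stores the row $v(j)^{\mathsf T}\Theta_\tau$ whenever $j\in\mathcal T$. It stores $\binom{K-1}{t-1}g^th$ symbols, so $M/N=t/(2K)$.

#### 3) Delivery and Decoding

For each labeled set $(\mathcal T',v)$ of size $t+1$, the server sends the two symbols
$$\sum_{i\in\mathcal T'}\Theta_{\tau_i}\,\mathbf a_{d_i,v(i)},$$
where $\tau_i$ is the restriction of $(\mathcal T',v)$ to $\mathcal T'\setminus\{i\}$.

User $j\in\mathcal T'$ multiplies this vector by $v(j)^{\mathsf T}$. It computes the terms with $i\ne j$ from its cache, and the remaining term is $W_{d_j}[\tau_j,v(j)]$. In this way it obtains every $W_{d_j}[\tau,u]$ with $j\notin\mathcal T$, at rate $2(K-t)/(t+1)$. The remaining fraction $t/K$ of each requested file is sent uncoded, which adds $t$ to the rate.

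Cell $(i,n)$ of user $j$ consists of the symbols $v(j)^{\mathsf T}\Theta_\tau\mathbf a_{n,u}$, for all $u$ and all $\tau$ with $j\in\mathcal T$. It has $tF/K$ bits, and the cells $(i,d_i)$ contain everything used in the cancellation.

#### 4) Information About the Files

All variables are linear in the uniform library, and different $\tau$ are independent. For each $\tau$ with $j\in\mathcal T$, the contribution to (3), in field symbols, is the dimension of
$$\big(v(j)\otimes\mathbb F^h\big)\cap\operatorname{span}\{u\otimes\mathbf a_{n,u}:n\in\mathcal N,\ u\in\mathcal U\}.$$
Since $g|\mathcal N|\le h$, the vectors $\mathbf a_{n,u}$ in this span are linearly independent. A combination therefore lies in $v(j)\otimes\mathbb F^h$ exactly when it uses only the terms with $u=v(j)$. The dimension is $|\mathcal N|$, out of $h=gN/2$ stored symbols, which gives (3).

This completes the proof of Theorem 2. ∎

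**Remark 2.** For even $t$, the MAN rate at the same memory is $(2K-t)/(t+2)$. The ratio of the pooled rate to it tends to $(t+2)/(t+1)$ as $K\to\infty$, whatever the value of $g$. Thus the class in Theorem 1 contains schemes arbitrarily close to the MAN rate in which an arbitrarily small share of each cache is information about any given half of the library.

## VI. Conclusion

We determined the large-library memory–rate tradeoff of coded caching with table decoders, for every number of users and every memory size. It is the MAN curve, even when placement and delivery are nonlinear and mix all the files. The converse rests on the recursion (10), whose partial sums give the $K$ segments of the curve. For unrestricted decoders, Proposition 1 still holds, but we do not know how to make its loss term small. Whether such decoders can beat the MAN rate remains open.
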